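\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\js}{\langle s\rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Reduction Principle without a Spectral Gap]{Reduction Principle and Stability for Integral Equations with Slowly Decaying Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Center manifold theory for integral equations with infinite delay requires exponentially decaying kernels. We prove that the reduction to an ordinary differential equation survives, to any prescribed finite order, when the kernel merely has enough finite moments, so that there is no spectral gap. For critical roots of any number and multiplicity, all small solutions obey a polynomial central equation up to terms of higher order. This equation decides stability whenever its own stability does not depend on such terms. In the semisimple case, when stability is established at order $n$ by a nondegenerate Liapunov function, the threshold number of moments is $n-1$. We also lift invariant sets from the central equation to the integral equation.
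\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the integral equation with infinite delay
\begin{align}
 x(t)=\int_{-\infty}^t K(t-s)x(s)\,ds+f(x_t) \tag{E}
\end{align}
in $\R^m$. Here $x_t(\theta)=x(t+\theta)$ for $\theta\le0$, and $f$ is a smooth functional with $f(0)=0$ and $Df(0)=0$. Of the kernel we require only that
$$
 \int_0^\infty(1+t)^N\|K(t)\|\,dt<\infty
$$
for some finite $N$, and the memory of $f$ may fade equally slowly. We study the critical cases, in which the characteristic matrix
$$
 \Delta(\lambda)=I-\int_0^\infty K(t)e^{-\lambda t}\,dt
$$
is singular at some points of the imaginary axis and nowhere to the right of it. Our purpose is to show that the stability of the zero solution can still be read from an ordinary differential equation.

For exponentially decaying kernels this was done by Matsunaga, Murakami, Nagabuchi and Minh \cite{mmnm}. They constructed an exponentially attracting center manifold, and showed that Eq.~(E) inherits asymptotic stability and instability from the flow on it, which they called the central equation. For related theories of Volterra equations see \cite{dvg,dgg,dg}, and for two-sided convolution equations see \cite{fs,cs}. All these works assume bounded support or exponential decay, and the assumption is essential to the method. A center manifold is built from solutions that grow at a small exponential rate, and it is separated from the other solutions by a gap in the spectrum. For a power law, lognormal or stretched exponential kernel, the convolution is not defined on exponentially growing histories, and $\Delta$ does not extend analytically across the whole imaginary axis. Exponential attraction cannot be expected either (compare \cite{mur}). Scheel and Tao \cite{st} remark that exponential localization appears to be necessary for this approach. Methods that avoid center manifolds have been developed for particular problems: periodic solutions \cite{sta}, small spikes \cite{st}, and scalar renewal equations \cite{dl}, where critical equilibria are treated for nonnegative kernels. We know of no reduction principle for general critical roots without exponential decay.

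The reduction principle has two classical forms. That of Pliss \cite{pli} refers to the exact flow on an invariant manifold. The older one, due to Liapunov and Malkin \cite{mal}, refers to a polynomial equation whose stability does not depend on terms of higher order. The second form is the one used whenever stability is computed from a normal form (see \cite{carr}), and it is the one we establish.

Let $\ell$ be the highest order of the singularities of $\Delta^{-1}$ on the imaginary axis, let $n\ge2$, and suppose $N>(2\ell-1)n$. We construct a coordinate $z$ and a polynomial vector field $g$ of degree at most $n$ such that every small solution of Eq.~(E) satisfies
$$
 \dot z=g(z)+O(|z|^\nu),\qquad \nu>n,
$$
up to an algebraically decaying transient. Its history lies equally close to a polynomial manifold (Theorem \ref{T1}). The reduction principle follows (Theorem \ref{T2}). For kernels with all moments finite, such as lognormal ones, it holds at every order. When $\ell=1$ and stability is established at order $n$ by a nondegenerate Liapunov function, more than $n-1$ moments suffice (Theorem \ref{T3}). With fewer than $n-1$, the tail of the kernel can overrule the terms of order $n$ (Proposition \ref{P6}).

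What replaces the spectral gap is the slowness of the central motion. A solution of size $r$ needs a time of order $r^{-1/(2\ell-1)}$ to have come from a size of order one. Its remote past therefore acts only through a tail of the kernel, and this tail is a power of $r$. We prove this by an induction over scales, in which a solution is compared only with the zero solution. The manifold we obtain is invariant only up to the stated error, and we claim nothing when no finite order decides stability. In this respect \cite[Theorem 6]{mmnm} says more for exponentially decaying kernels. We show that our number of moments is optimal only in the setting of Theorem \ref{T3}.

Section 2 fixes the setting and factorizes the characteristic matrix. Subsection 3.1 proves the reduction theorem. Subsection 3.2 derives the results on stability and ends with two examples. The Appendix treats parameters and invariant sets, and then unstable roots and two-sided kernels.

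\section{Notations and Preparatory Results}

We write $\R^+=[0,\infty)$, $\R^-=(-\infty,0]$, $\C_+=\{\operatorname{Re}\lambda\ge0\}$ and $\js=1+|s|$. For a kernel $k$ on $\R^+$ we denote its Laplace transform by $\hat k$ and put $k*y(t)=\int_0^\infty k(s)y(t-s)\,ds$. We say that $k$ \emph{has $a$ moments}, where $a\ge0$ is real, if $\int_0^\infty\js^a\|k(s)\|\,ds<\infty$. In that case $\int_T^\infty\|k\|\le CT^{-a}$. The letter $C$ stands for constants that depend neither on the solution nor on time.

\subsection{Phase space and solutions}

Fix an integrable function $w:\R^+\to(0,\infty)$. Let $X$ be the space of measurable functions $\phi:\R^-\to\R^m$ with finite norm
$$
 \|\phi\|_X=\int_0^\infty w(s)|\phi(-s)|\,ds .
$$
The choice $w(s)=Ce^{-\rho s}$ gives the real version of the phase space of \cite{mmnm}. Complex systems are regarded as real systems of twice the dimension. We use the following hypotheses, in which $\ell\ge1$ and $n\ge2$ are integers.
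\begin{itemize}
\item[$(M_N)$] $\|K(s)\|\le w(s)$, and $w$ has $N$ moments.
\item[$(S_\ell)$] $\Delta(\lambda)$ is invertible in $\C_+$ except at a finite nonempty set of \emph{critical roots} $i\omega_j$, with $\omega_j\in\R$. Near each of them, $\|\Delta(\lambda)^{-1}\|\le C|\lambda-i\omega_j|^{-\ell}$ in $\C_+$.
\item[$(F_n)$] $f:X\to\R^m$ is of class $C^{n+1}$ near $0$, with $f(0)=0$ and $Df(0)=0$.
\end{itemize}
The case $\ell=1$ is that of semisimple roots. Equations $y=k*h(y)$ with a smooth map $h$ are included, because $x=h(y)$ satisfies $x=h(k*x)$.

All our results are local. We therefore compose $f$ with the radial retraction onto a small ball of $X$, on which its derivatives up to order $n+1$ are bounded. Then $|f(\phi)|\le C\|\phi\|_X^2$ for all $\phi$, and we may assume that $f$ has Lipschitz constant at most $1/(2\|w\|_1)$.

Initial functions are bounded and measurable. A \emph{solution} is a function $x$ that equals such a function $\phi$ on $\R^-$, is bounded on bounded intervals, and satisfies (E) for $t>0$. By the contraction principle and Gronwall's inequality it exists and is unique, and $|x(t)|\le C(t_1)\|\phi\|_\infty$ for $t\le t_1$. It is continuous for $t>0$. If uniformly bounded initial functions converge in $X$, then they converge locally in measure, and the solutions converge uniformly on every interval $(0,t_1]$.

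The zero solution is \emph{stable} if $\sup_{t>0}|x(t)|\to0$ as $\|\phi\|_\infty\to0$, and \emph{unstable} otherwise. It is \emph{uniformly asymptotically stable} if it is stable and $x(t)\to0$ as $t\to\infty$, uniformly for $\|\phi\|_\infty\le\delta_0$ with some $\delta_0>0$.

\begin{Lem}\label{L1}
Let $x^k$ be solutions and $t_k\to\infty$. Suppose that $|x^k|\le\delta$ on $(-\infty,t_k]$ (resp.\ on $\R$). Then a subsequence of $x^k(t_k+\cdot)$ converges locally uniformly on $\R^-$ (resp.\ on $\R$) to a function that satisfies {\rm(E)} there.
\end{Lem}

\begin{proof}
Extend $K$ by zero. For $h>0$ put $\varpi(h)=\int_\R\|K(s+h)-K(s)\|\,ds$ and $y(t)=|x^k(t+h)-x^k(t)|$. Then $y\le2\delta$, and $y\le\delta\varpi(h)+(2\|w\|_1)^{-1}w*y$ for $t>0$. Iterating $j$ times with steps of length $S$, we get
$$
 y(t)\le2\delta\varpi(h)+2^{1-j}\delta+2\delta\|w\|_1^{-1}\int_S^\infty w,\qquad t>jS .
$$
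Since $\varpi(h)\to0$ as $h\to0$, the shifted functions are asymptotically equicontinuous. The Arzel\`a--Ascoli theorem and dominated convergence complete the proof.
\end{proof}

\subsection{Factorization of the characteristic matrix}

In place of a spectral decomposition of $X$, we remove the critical roots by a rational factor. This is a standard device in the linear theory; see \cite{jsw,gls}. We need the following version of it.

\begin{Lem}\label{L2}
Assume $(S_\ell)$ and $(M_N)$ with $N\ge\ell$. There are real matrices $G$, $H$, $\Phi$ of sizes $d\times d$, $d\times m$, $m\times d$, and real kernels $K_*$ and $R$ with $N-\ell$ moments, such that:
\begin{enumerate}
\item with $M(\lambda)=I+\Phi(\lambda-G)^{-1}H$, we have $\Delta M=I-\hat K_*=(I+\hat R)^{-1}$ for $\operatorname{Re}\lambda>0$;
\item $\|e^{tG}\|\le C\langle t\rangle^{\ell-1}$ for all $t\in\R$;
\item all eigenvalues of $G_0:=G-H\Phi$ have negative real part.
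\end{enumerate}
\end{Lem}

\begin{proof}
Starting from $\Delta_0=\Delta$, we construct $\Delta_k=I-\hat K_k$ for $k\le\ell$ with the following properties. The kernel $K_k$ is real and has $N-k$ moments, $\Delta_k$ is invertible in $\C_+\setminus\{i\omega_j\}$, and $\|\Delta_k(\lambda)^{-1}\|\le C|\lambda-i\omega_j|^{k-\ell}$ near $i\omega_j$.

Let $k<\ell$, and let $\Pi_j$ be the orthogonal projection of $\C^m$ onto $\ker\Delta_k(i\omega_j)$. Put
$$
 M_k(\lambda)=I+\sum_j\frac{\Pi_j}{\lambda-i\omega_j},\qquad \Delta_{k+1}=\Delta_kM_k .
$$
The roots occur in conjugate pairs, so $M_k$ is a real rational function. Since $\Delta_k(i\omega_j)\Pi_j=0$, the function $\Delta_k(\lambda)\Pi_j/(\lambda-i\omega_j)$ is the Laplace transform of
\begin{align}\label{gamma}
 \Gamma_j(s)=\int_s^\infty e^{i\omega_j(s-\sigma)}K_k(\sigma)\Pi_j\,d\sigma .
\end{align}
Hence $K_{k+1}=K_k-\sum_j\Gamma_j$ has $N-k-1$ moments.

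In $\C_+$ the Hermitian part of $M_k$ is at least $I$. Thus $\|M_k^{-1}\|\le1$ there, and $M_k^{-1}$ has no pole in $\C_+$. The identity $M_k^{-1}M_k=I$ gives $M_k(\lambda)^{-1}\Pi_j=O(|\lambda-i\omega_j|)$. Moreover $\Delta_k$ is Lipschitz continuous, so
$$
 \|(I-\Pi_j)\Delta_k(\lambda)^{-1}\|\le C\|\Delta_k(i\omega_j)\Delta_k(\lambda)^{-1}\|
 \le C+C|\lambda-i\omega_j|\,\|\Delta_k(\lambda)^{-1}\| .
$$
The required bound now follows from
$$
 \Delta_{k+1}^{-1}=M_k^{-1}\Pi_j\Delta_k^{-1}+M_k^{-1}(I-\Pi_j)\Delta_k^{-1}.
$$

Put $K_*=K_\ell$. Then $I-\hat K_*$ is invertible throughout $\C_+$. The weighted Paley--Wiener theorem \cite[Chapter 4, Section 4]{gls} states that if a kernel with $a$ moments has this property, then the inverse is $I+\hat R$ with a kernel $R$ having $a$ moments. This gives $R$.

Finally, $M=M_0\cdots M_{\ell-1}$ is real and rational, and $M(\infty)=I$. Its poles are imaginary and of order at most $\ell$, and $M^{-1}$ has no pole in $\C_+$. Choose a minimal real realization $M=I+\Phi(\lambda-G)^{-1}H$. Then
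\begin{align}\label{Minv}
 M(\lambda)^{-1}=I-\Phi(\lambda-G_0)^{-1}H
\end{align}
is also minimal. In a minimal realization, the eigenvalues of the state matrix are the poles, and the size of the largest Jordan block is the order of the pole \cite{bgk}. This proves (ii) and (iii).
\end{proof}

Since $\det M(\lambda)=\det(\lambda-G_0)/\det(\lambda-G)$, the dimension $d$ is the total multiplicity of the critical roots. For any function $x$ bounded on $(-\infty,t_1]$ we define
\begin{align}\label{zup}
 z(t)=\int_0^\infty e^{sG_0}Hx(t-s)\,ds,\qquad u=x-\Phi z,\qquad p=x-K*x .
\end{align}
These functions are bounded by $C\sup|x|$. By (\ref{Minv}) and Lemma \ref{L2}~(i), they satisfy
\begin{align}\label{sys}
 \dot z=Gz+Hu,\qquad u-K_**u=p,\qquad u=p+R*p
\end{align}
on $(-\infty,t_1]$. Eq.~(E) says that $p(t)=f(x_t)$. We call $z$ the \emph{central coordinate} of $x$.

The next lemma compensates for the $\ell$ moments lost in passing from $K$ to $R$.

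\begin{Lem}\label{L3}
Let $T\ge1$. If $|x|\le1$ on $(-\infty,t]$ and $|x|\le a$ on $[t-2T,t]$, then
$$
 \Big|u(t)-p(t)-\int_0^TR(s)p(t-s)\,ds\Big|\le CT^{-N}(1+aT^\ell).
$$
\end{Lem}

\begin{proof}
Write $x=x'+x''$, where $x'=x$ on $(t-T,t]$ and $x'=0$ elsewhere. Let $u'$ and $p'$ be associated with $x'$ by (\ref{zup}). Since $e^{sG_0}$ decays exponentially, $|u(t)-u'(t)|\le CT^{-N}$. We have $p'=0$ on $(-\infty,t-T]$ and $p'=p+K*x''$ on $(t-T,t]$. Now
$$
 |K*x''(t-s)|\le CT^{-N}\quad(0\le s\le T/2),\qquad
 |K*x''(t-s)|\le Ca+CT^{-N}\quad(s\le T),
$$
and $\int_{T/2}^\infty\|R\|\le CT^{\ell-N}$. Inserting these bounds in $u'=p'+R*p'$ gives the assertion.
\end{proof}

For $0<\kappa\le1$ we use on $\R^d$ the norm $|\xi|_\kappa=\sup_{t\in\R}e^{-\kappa|t|}|e^{tG}\xi|$. It is continuous and nonincreasing in $\kappa$. By Lemma \ref{L2}~(ii) there is a constant $C_G\ge1$ such that
\begin{align}\label{norm}
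 |\xi|\le|\xi|_\kappa\le C_G\kappa^{1-\ell}|\xi|,\qquad
 |e^{tG}\xi|_\kappa\le e^{\kappa|t|}|\xi|_\kappa .
\end{align}

\section{Reduction Theorem for Integral Equations}

Unless otherwise stated, we assume from now on that $(S_\ell)$, $(F_n)$ and $(M_N)$ hold, where
$$
 q=2\ell-1,\qquad n<\nu\le n+1,\qquad N=q\nu .
$$
Note that $N>2\ell$.

Consider the following relations between formal power series in $\xi\in\R^d$, where $s\ge0$:
\begin{align}\label{formal}
\begin{aligned}
 F(\xi)&=f(W(\xi)),\\
 U(\xi)&=F(\xi)+\int_0^\infty R(s)F(Z(s,\xi))\,ds,\\
 Z(s,\xi)&=e^{-sG}\xi-\int_0^se^{-(s-\sigma)G}HU(Z(\sigma,\xi))\,d\sigma,\\
 W(\xi)(-s)&=\Phi Z(s,\xi)+U(Z(s,\xi)).
\end{aligned}
\end{align}
The series $F$ and $U$ begin with quadratic terms, and $Z$ and $W$ with linear terms. Hence the homogeneous terms of each degree are determined, in the order listed, by terms already known. We shall see that all integrals converge up to degree $n$. We truncate the series at that degree and keep the same letters. The \emph{central equation of order $n$} is
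\begin{align}
 \dot z=g(z):=Gz+HU(z). \tag{CE}
\end{align}
The relations (\ref{formal}) are those which (\ref{sys}) would impose on an invariant manifold parametrized by $z$. So (CE) is the equation that the usual formal center manifold calculation produces.

\subsection{Approximate center manifold and its attractivity}

\begin{Thm}\label{T1}
There are positive constants $\delta$ and $C$ with the following properties.
\begin{enumerate}
\item Let $x$ be a solution of Eq.~{\rm(E)} with $|x|\le\delta$ on $(-\infty,t_1]$, and put $r(t)=|z(t)|+(1+t)^{-q}$. Then for $0<t\le t_1$,
\begin{align}\label{main}
 |x(t)|\le Cr(t),\qquad
 \|x_t-W(z(t))\|_X+|\dot z(t)-g(z(t))|\le Cr(t)^\nu .
\end{align}
\item If $x$ satisfies {\rm(E)} and $|x|\le\delta$ on all of $(-\infty,t_1]$, then {\rm(\ref{main})} holds there with $r(t)=|z(t)|$.
\item For every small $\alpha\in\R^d$ there is an initial function $\phi_\alpha$ with $\|\phi_\alpha\|_\infty\le C|\alpha|^{1/2}$, depending continuously on $\alpha$ in $X$, whose solution has $z(0)=\alpha$. As long as $|x|\le\delta$, this solution satisfies {\rm(\ref{main})} with $r(t)=|z(t)|$ for $t>0$.
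\end{enumerate}
\end{Thm}

We prove the theorem through four propositions. The first is the substitute for the spectral gap. It says that if the central coordinate is small at one time, then the whole solution has been small for a long time.

\begin{Prop}\label{P1}
There are constants $L>0$ and $c_0\in(0,1/4]$ such that for each $c\in(0,c_0]$ there is a $\delta\in(0,1]$ with the following property. Let $x$ be a solution with $|x|\le\delta$ on $(-\infty,t]$, and suppose that
$$
 0<\kappa\le1/2,\qquad t\ge2c/\kappa,\qquad |z(t)|_\kappa\le\kappa^\ell .
$$
Then
\begin{align}\label{window}
 |z(\tau)|_{2\kappa}\le(2\kappa)^\ell\quad\text{and}\quad |u(\tau)|\le L(2\kappa)^{2\ell}
 \qquad\text{for }t-c/\kappa\le\tau\le t .
\end{align}
\end{Prop}

\begin{proof}
For $0<\kappa\le1$ let $(I_\kappa)$ be the following statement: for every solution with $|x|\le\delta$ on $(-\infty,t]$, the conditions $t\ge2c/\kappa$ and $|z(t)|_\kappa\le\kappa^\ell$ imply $|u(t)|\le L\kappa^{2\ell}$.

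\emph{Step 1: $(I_{2\kappa})$ implies the proposition for $\kappa$.} Let $[\tau_0,t]$ be the largest subinterval of $[t-c/\kappa,t]$ ending at $t$ on which $|z|_{2\kappa}\le(2\kappa)^\ell$. Each of its points satisfies $\tau\ge2c/(2\kappa)$, so $|u|\le L(2\kappa)^{2\ell}$ on it. Variation of constants in (\ref{sys}), together with (\ref{norm}), gives
$$
 |z(\tau_0)|_{2\kappa}\le e^{2c}\big(2^{-\ell}+2cC_G\|H\|L\big)(2\kappa)^\ell .
$$
If $c_0$ is small in terms of $L$, the right side is less than $(2\kappa)^\ell$. Hence $\tau_0=t-c/\kappa$, and (\ref{window}) holds.

\emph{Step 2: the proposition for $\kappa\le\kappa_0$ implies $(I_\kappa)$.} Put $T=c/(2\kappa)$. Since $N>2\ell$, we can choose $\kappa_0=\kappa_0(L,c)$ so that
$$
 T\ge1,\qquad T^{-N}\le\kappa^{2\ell},\qquad L(2\kappa)^\ell\le1\qquad\text{for }\kappa\le\kappa_0 .
$$
The constants in the rest of this step depend on neither $L$ nor $c$. By (\ref{window}), $|x|\le C\kappa^\ell$ on $[t-2T,t]$. For $\tau\in[t-T,t]$ it follows that $\|x_\tau\|_X\le C\kappa^\ell+CT^{-N}\le C\kappa^\ell$. As $\tau>0$, we get $|p(\tau)|=|f(x_\tau)|\le C\kappa^{2\ell}$. Lemma \ref{L3} now yields $|u(t)|\le C_1\kappa^{2\ell}$, where $C_1$ is independent of $L$ and $c$. We take $L=C_1$.

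Having chosen $L$, $c$ and $\kappa_0$ in this order, we take $\delta$ so small that $|x|\le\delta$ implies $|u|\le L\kappa_0^{2\ell}$. Then $(I_\kappa)$ holds for $\kappa_0\le\kappa\le1$. By the two steps, $(I_{2\kappa})$ implies $(I_\kappa)$ for $\kappa\le\kappa_0$. So $(I_\kappa)$ holds for all $\kappa$, and Step 1 completes the proof.
\end{proof}

In the next two propositions $c$ and $\delta$ are as in Proposition \ref{P1}, with $\delta$ so small that histories bounded by $\delta$ lie in the ball where $f$ was not modified. The solution $x$ satisfies $|x|\le\delta$ on $(-\infty,t_1]$. We extend $r$ by putting $r(t)=|z(t)|+1$ for $t\le0$. Note that $r$ is bounded.

\begin{Prop}\label{P2}
Let $c_1=c^q/C_G$. For $t\le t_1$ we have $|x(t)|\le Cr(t)$, and
$$
 r(t-s)\le C\js^{\ell-1}r(t)\qquad\text{if }s\ge0\text{ and }\js^qr(t)\le c_1 .
$$
\end{Prop}

\begin{proof}
Define $\kappa$ by $\kappa^q=C_Gr(t)$. The condition on $s$ means $\js\le c/\kappa$. If $\kappa>1/2$, the first assertion is trivial and the second is void.

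Let $\kappa\le1/2$. Then $t>0$ and $\kappa\ge(1+t)^{-1}$, so $t\ge1$ and $t\kappa\ge1/2\ge2c$. By (\ref{norm}), $|z(t)|_\kappa\le\kappa^\ell$. Proposition \ref{P1} gives
$$
 |u(t-s)|\le C\kappa^{2\ell}\le C\kappa\,r(t),\qquad 0\le s\le c/\kappa .
$$
For $s=0$ this proves $|x(t)|\le Cr(t)$. Variation of constants gives
$$
 |z(t-s)|\le C\js^{\ell-1}(1+s\kappa)\,r(t)\le C\js^{\ell-1}r(t).
$$
Finally $s\le t/2$, so $(1+t-s)^{-q}\le2^q(1+t)^{-q}$.
\end{proof}

\begin{Prop}\label{P3}
The terms of degree at most $n$ in {\rm(\ref{formal})} are well defined, $W$ is a polynomial map from $\R^d$ into $X$, and for $t\le t_1$
$$
 \|x_t-W(z(t))\|_X+|u(t)-U(z(t))|\le Cr(t)^\nu .
$$
\end{Prop}

\begin{proof}
Put $\nu_k=\min(k+1,\nu)$. We abbreviate $r=r(t)$ and $\varrho=\js^qr$. Let $y$ be one of $x$, $z$, $u$, $p$, and let $0\le k\le n$ and $b\ge0$. We say that $E_k(y,b)$ holds if there are homogeneous polynomials $Y_j(s,\cdot)$ of degree $j=1,\dots,k$, continuous in $s$ and independent of the solution, such that for all $s\ge0$ and $t\le t_1$
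\begin{align*}
 |Y_j(s,\xi)|&\le C\js^{qj-b}|\xi|^j,\\
 \Big|y(t-s)-\sum_{j\le k}Y_j(s,z(t))\Big|&\le C\js^{-b}\varrho^{\nu_k}\qquad\text{if }\varrho\le c_1 .
\end{align*}
We begin with two observations.

(a) \emph{If $E_k(y,b)$ holds, the remainder is at most $C\varrho^{\nu_k}$ for all $s\ge0$.} Indeed, if $\varrho>c_1$, then $|y|\le C$ and $|Y_j|\le C\varrho^j$ are both bounded by $C\varrho^{\nu_k}$.

(b) \emph{Let $k<n$ and suppose that $E_k(z,\ell)$ holds. Suppose also that $y(t)=Y(z(t))+O(r(t)^{\nu_{k+1}})$ for all $t\le t_1$, where the polynomial $Y$ has only terms of degree $2,\dots,k+1$. Then $E_{k+1}(y,2\ell)$ holds, with $Y_1=0$.} To see this, let $\varrho\le c_1$. By Proposition \ref{P2}, $r(t-s)\le C\js^{-\ell}\varrho$. Since $\nu_{k+1}\ge2$, the error term at time $t-s$ has the required size. Now substitute the expansion of $z(t-s)$ in $Y$. Its term of degree $j$ is $O(\js^{-\ell}\varrho^j)$, and its remainder is $O(\js^{-\ell}\varrho^{k+1})$. Every resulting product has at least two factors. The products of total degree at most $k+1$ that do not contain the remainder form the $Y_j$. All the others are $O(\js^{-2\ell}\varrho^{k+2})$.

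We now prove $E_k(z,\ell)$ and $E_k(x,\ell)$ by induction on $k$. For $k=0$ they follow from Proposition \ref{P2}, and then $\|x_t\|_X\le Cr$ by (a). Assume that they hold for some $k<n$.

\emph{Step 1: expansion of $p$.} By (a) and $(M_N)$,
\begin{align}\label{xt}
 \Big\|x_t-\sum_{j\le k}W_j(z(t))\Big\|_X\le Cr^{\nu_k},
\end{align}
where $W_j:\R^d\to X$ is a homogeneous polynomial of degree $j$. Insert this in Taylor's formula for $f$, which begins with quadratic terms. For $t>0$ we obtain
$$
 p(t)=\sum_{j=2}^{k+1}F_j(z(t))+O(r^{k+2}).
$$
For $t\le0$ this is trivially true, because $r\ge1$. By (b), $E_{k+1}(p,2\ell)$ holds. Denote its polynomials by $Y_j$.

\emph{Step 2: expansion of $u$.} Since $R$ has $N-\ell$ moments, the polynomials
$$
 U_j(\xi)=F_j(\xi)+\int_0^\infty R(s)Y_j(s,\xi)\,ds
$$
are well defined. We claim that
\begin{align}\label{uexp}
 u(t)=\sum_{j=2}^{k+1}U_j(z(t))+O(r^{\nu_{k+1}}).
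\end{align}
This is trivial if $r>3^{-q}c_1$. Otherwise define $T\ge1$ by $\langle2T\rangle^qr=c_1$. By Proposition \ref{P2}, $|x|\le CT^{\ell-1}r\le CT^{-\ell}$ on $[t-2T,t]$. Lemma \ref{L3} therefore gives
$$
 u(t)=p(t)+\int_0^TR(s)p(t-s)\,ds+O(r^\nu),
$$
because $T^{-N}\le Cr^\nu$. For $s\le T$ we replace $p(t-s)$ by $\sum_jY_j(s,z(t))$, with an error $O(\js^{-2\ell}\varrho^{\nu_{k+1}})$. For $s>T$ we have $\varrho\ge2^{-q}c_1$, so each $Y_j(s,z(t))$ is itself of that size. The integral of $\|R(s)\|\js^{-2\ell}\varrho^{\nu_{k+1}}$ is $O(r^{\nu_{k+1}})$, since $q\nu-2\ell\le N-\ell$. This proves (\ref{uexp}). By (b), $E_{k+1}(u,2\ell)$ holds.

\emph{Step 3: expansion of $z$ and $x$.} Insert the expansion of $u$ in
$$
 z(t-s)=e^{-sG}z(t)-\int_0^se^{-(s-\sigma)G}Hu(t-\sigma)\,d\sigma .
$$
It has no linear term, and for $j\ge2$, integer or not,
$$
 \int_0^s\langle s-\sigma\rangle^{\ell-1}\langle\sigma\rangle^{qj-2\ell}\,d\sigma\le C\js^{qj-\ell}.
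$$
Also $\|e^{-sG}\|\le C\js^{q-\ell}$. Hence $E_{k+1}(z,\ell)$ holds, and $E_{k+1}(x,\ell)$ follows from $x=\Phi z+u$. This closes the induction.

The three steps compute the polynomials exactly by the rules (\ref{formal}). The proposition follows from (\ref{uexp}) with $k=n-1$ and from (\ref{xt}), whose derivation is valid for $k=n$ as well.
\end{proof}

It remains to produce solutions with a prescribed central coordinate.

\begin{Prop}\label{P4}
If $c$ is small enough, the following holds for all small $\alpha\neq0$. Define $\kappa$ by $|\alpha|_\kappa=2\kappa^\ell$, and put $T=4c/\kappa$. Then there is a solution with $z(T)=\alpha$ and $|x|\le C\kappa^\ell$ on $(-\infty,T]$, such that $x_T\in X$ depends continuously on $\alpha$.
\end{Prop}

\begin{proof}
The function $\kappa^{-\ell}|\alpha|_\kappa$ is continuous and strictly decreasing in $\kappa$. So $\kappa$ is well defined and continuous in $\alpha$, and $2\kappa^q\le C_G|\alpha|$. In this proof the constants do not depend on $c$, and $\kappa$ is small in terms of $c$.

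For $|\beta|_\kappa\le4\kappa^\ell$ take the initial function
$$
 \phi(\theta)=\Phi e^{(\theta-T)G}\beta\quad(-T<\theta\le0),\qquad \phi(\theta)=0\quad(\theta\le-T).
$$
Since $\kappa T\le1$, there is a constant $C_0\ge1$ with $|\Phi e^{tG}\beta|\le C_0|\beta|_\kappa$ for $|t|\le2T$. For the moment compose $f$ with the radial retraction onto the ball of radius $8C_0\|w\|_1\kappa^\ell$. Its Lipschitz constant is then at most $C\kappa^\ell$.

The functions $z$ and $u$ vanish for $t\le-T$, and on $(-T,0]$ we have
$$
 z(t)=e^{(t-T)G}\beta-e^{(t+T)G_0}e^{-2TG}\beta,\qquad u(t)=\Phi e^{(t+T)G_0}e^{-2TG}\beta .
$$
Write $u=u^-+u^+$, where $u^-$ is supported in $t\le0$ and $u^+$ in $t>0$. The function $u^-$ is exponentially concentrated near $-T$, and $N>2\ell$. Hence
$$
 |K_**u^-(t)|\le CT^{\ell-N}|\beta|_\kappa\le\kappa^\ell|\beta|_\kappa\quad(t>0),\qquad
 |z(0)-e^{-TG}\beta|_\kappa\le c|\beta|_\kappa .
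$$
Both expressions on the left are norms of linear functions of $\beta$. For $t>0$ we have $u^+-K_**u^+=f(x_t)+K_**u^-$, and this equation is solved for $u^+$ by means of $R$.

Let $\tilde\beta$ be a second value, with solution $\tilde x$. Put $D=|\beta-\tilde\beta|_\kappa$ and $S=\sup_{t\le T}|x(t)-\tilde x(t)|$. We obtain $|u-\tilde u|\le C\kappa^\ell(S+D)$ on $(0,T]$. Variation of constants and (\ref{norm}) then give
\begin{align}\label{lift}
 |z(t)-\tilde z(t)-e^{(t-T)G}(\beta-\tilde\beta)|_\kappa\le Cc(S+D),\qquad0\le t\le T .
\end{align}
It follows that $S\le C_0D+C(c+\kappa^\ell)(S+D)$. For small $c$ we conclude that $S\le2C_0D$, and that the right side of (\ref{lift}) is at most $D/2$.

Taking $\tilde\beta=0$ gives $|x|\le8C_0\kappa^\ell$, so the retraction is inactive. By (\ref{lift}) with $t=T$, the map $\beta\mapsto\alpha+\beta-z(T)$ is a contraction of the ball $|\beta|_\kappa\le4\kappa^\ell$ into itself. Its fixed point gives $z(T)=\alpha$. The initial function depends continuously on $(\beta,T)$ in $X$, and the fixed point is unique in a compact ball. Hence $\beta$ and $x_T$ depend continuously on $\alpha$.
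\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $c\le c_0$ as in Proposition \ref{P4}, and then $\delta$ as in Propositions \ref{P1}--\ref{P3}. Part (i) follows from Propositions \ref{P2} and \ref{P3}, since $\dot z-g(z)=H(u-U(z))$. Part (ii) follows by moving the initial time to $-\infty$.

For (iii) put $\phi_0=0$. For $\alpha\ne0$ put $\phi_\alpha=x_T$, where $x$ is the solution of Proposition \ref{P4}. Then $\|\phi_\alpha\|_\infty\le C|\alpha|^{\ell/q}\le C|\alpha|^{1/2}$. We claim that, as long as $|x|\le\delta$,
\begin{align}\label{cone}
 |z(t)|_{2c/t}>(2c/t)^\ell,\qquad t\ge T .
\end{align}
Suppose that (\ref{cone}) fails at some $t$. Proposition \ref{P1}, with $2c/t$ in place of $\kappa$, gives $|z(\tau)|_{4c/t}\le(4c/t)^\ell$ for $t/2\le\tau\le t$. If $t/2>T$, then (\ref{cone}) also fails at $t/2$. Repeating this, we may assume that $t/2\le T\le t$. Since $4c/t\le\kappa$, we get
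$$
 2\kappa^\ell=|z(T)|_\kappa\le|z(T)|_{4c/t}\le\kappa^\ell ,
$$
a contradiction. By (\ref{cone}) and (\ref{norm}), $|z(t)|\ge C_G^{-1}(2c/t)^q$. So $r(t)\le C|z(t)|$ for $t\ge T$, with $C$ independent of $\alpha$. Now (iii) follows from (i) after a shift of time by $T$.
\end{proof}

\subsection{Stability via the central equation}

For $A>0$, an \emph{$A$-solution} of (CE) is a locally absolutely continuous curve with
$$
 |\dot z-g(z)|\le A|z|^\nu\quad\text{almost everywhere.}
$$
Bounded families of $A$-solutions are equicontinuous, and their locally uniform limits are $A$-solutions. We call the zero solution of (CE)
\begin{itemize}
\item \emph{$\nu$-stable} if for all $A,\epsilon>0$ there is an $\eta>0$ such that $A$-solutions starting in $|z|\le\eta$ remain in $|z|<\epsilon$;
\item \emph{asymptotically $\nu$-stable} if, in addition, for each $A$ there is an $\epsilon_0>0$ such that all $A$-solutions on $\R^+$ with $|z|\le\epsilon_0$ tend to $0$;
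\item \emph{$\nu$-unstable} if for each $A$ there are an $\epsilon>0$ and arbitrarily small points $\alpha$ such that no $A$-solution on $\R^+$ with $z(0)=\alpha$ remains in $|z|\le\epsilon$;
\item \emph{$\nu$-isolated} if for each $A$ there is an $\epsilon>0$ such that zero is the only $A$-solution on $\R$ with $|z|\le\epsilon$.
\end{itemize}
For $\nu=n+1$, the first three notions follow Malkin's stability and instability irrespective of the terms of order higher than $n$ \cite{mal}. They are what Liapunov and Chetaev functions establish when the sign of their derivative is unaffected by such terms.

\begin{Thm}\label{T2}
\begin{enumerate}
\item If the zero solution of {\rm(CE)} is $\nu$-stable (resp.\ asymptotically $\nu$-stable, $\nu$-unstable), then the zero solution of {\rm(E)} is stable (resp.\ uniformly asymptotically stable, unstable).
\item Suppose that the zero solution of {\rm(CE)} is $\nu$-isolated. Then the zero solution of {\rm(E)} is stable if and only if that of the polynomial equation {\rm(CE)} is stable. In that case it is uniformly asymptotically stable.
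\end{enumerate}
\end{Thm}

\begin{proof}
(i) Let $C$ and $\delta$ be as in Theorem \ref{T1}, and put $A=2^\nu C$. As long as $|x|\le\delta$, the curve $z$ is an $A$-solution on every interval of positive times where $|z(t)|\ge(1+t)^{-q}$.

Assume $\nu$-stability. Given $\epsilon$ with $2C\epsilon<\delta$, take the corresponding $\eta<\epsilon$, and take $t_*>0$ with $(1+t_*)^{-q}\le\eta$. Suppose that $|z(t')|\le\eta$ at some $t'\ge t_*$, and that $|x|\le\delta$ up to $t'$. Each later excursion of $z$ from the ball $|z|\le\eta$ is an $A$-solution that starts on the boundary of this ball. Hence
\begin{align}\label{trap}
 |z(t)|<\epsilon,\qquad|x(t)|\le2C\epsilon<\delta
\end{align}
for $t\ge t'$ as long as $|x|\le\delta$. By continuity, (\ref{trap}) holds for all $t\ge t'$. If $\|\phi\|_\infty$ is small, the solution is small up to $t_*$, and we may take $t'=t_*$. This proves stability.

Assume asymptotic $\nu$-stability. By stability there is a $\delta_0$ such that $\|\phi\|_\infty\le\delta_0$ implies $|x|\le\delta$ and $|z|\le\epsilon_0$ for all $t$. The time that an $A$-solution can stay in the shell $\eta\le|z|\le\epsilon_0$ is bounded by some $T(\eta)$, since otherwise a limit of such curves would stay there forever. So $|z(t')|\le\eta$ for some $t'\in[t_*,t_*+T(\eta)+1]$, and (\ref{trap}) holds from then on. This proves uniform attraction.

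Assume $\nu$-instability. If (E) were stable, the solutions starting from $\phi_\alpha$ would stay as small as we like for all small $\alpha$. By Theorem \ref{T1}~(iii), their central coordinates would be $A$-solutions with $z(0)=\alpha$ that remain in $|z|\le\epsilon$. This is a contradiction.

(ii) Fix $A$ and the corresponding $\epsilon$. Suppose first that (CE) is stable, and choose $\eta\le\epsilon$ such that its orbits starting in $|z|\le\eta$ remain in $|z|\le\epsilon$. An $A$-solution on $\R^-$ with $|z|\le\eta$ can be continued by such an orbit, so it is zero. Suppose that $A$-solutions starting arbitrarily close to $0$ reach a sphere $|z|=\epsilon'\le\eta$. Their first hitting times tend to infinity, because $|\dot z|\le C|z|$. Shifting by these times and passing to a limit, we obtain a nonzero $A$-solution on $\R^-$ with $|z|\le\eta$, which is impossible. In the same way, every $A$-solution on $\R^+$ with $|z|\le\eta$ tends to $0$. So (CE) is asymptotically $\nu$-stable.

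Suppose next that (CE) is unstable. For each small $\epsilon'\le\epsilon$, the same limit argument gives an orbit of (CE) on $\R^-$ with $|z|\le\epsilon'=|z(0)|$. No $A$-solution starting from $\alpha=z(0)$ can remain in $|z|\le\epsilon$, since joining the two curves would give a nonzero $A$-solution on $\R$ in this ball. So (CE) is $\nu$-unstable. In both cases the assertion follows from (i).
\end{proof}

For $\ell=1$, Theorem \ref{T2} asks for more than $n$ moments. One of them can be saved in the following classical situation.

\begin{Thm}\label{T3}
Assume $(S_1)$, $(F_n)$, and $(M_N)$ for some $N>n-1$. Then the central equation of order $n$ is well defined. Suppose that there are a constant $a>0$ and a $C^1$ function $V$ such that, near $0$,
$$
 a|z|^2\le V(z)\le C|z|^2,\qquad|\nabla V(z)|\le C|z|,\qquad\nabla V(z)\cdot g(z)\le-a|z|^{n+1}.
$$
Then the zero solution of {\rm(E)} is uniformly asymptotically stable.
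\end{Thm}

\begin{proof}
We may assume $N\le n$, and we put $\nu=N+1$. Let $x$ satisfy (E) on $\R^-$, with $r:=\sup|x|$ small and positive. We repeat the proof of Proposition \ref{P3} with $\ell=q=c_1=1$ and with the constant $r$ in place of $r(t)$. The conclusions of Proposition \ref{P2} are now trivial. At all times we have $|z|\le Cr$ and $|p|+|u|\le Cr^2$.

For $\varrho>1$ these bounds give $|x|\le\js^{-1}\varrho^{\nu_k}$ and $|p|\le C\js^{-2}\varrho^{\nu_{k+1}}$. So the remainder estimates in $E_k(x,1)$ and $E_{k+1}(p,2)$ hold for all $s\ge0$, including their factors $\js^{-1}$ and $\js^{-2}$. Step 1 then needs only $k\le n-1$ moments of $w$. In Step 2 we use $u=p+R*p$ instead of Lemma \ref{L3}, and this needs only $\nu-2=N-1$ moments of $R$. Step 3 is unchanged. Hence $g$ is well defined, and $|\dot z-g(z)|\le Cr^\nu$ on $\R^-$.

We conclude by an argument of Razumikhin type. Since $x=\Phi z+O(r^2)$, the number $V^*=\sup V(z(t))$ is comparable to $r^2$. Whenever $V(z(t))\ge V^*/2$, we have
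$$
 \frac d{dt}V(z(t))\le-a'r^{n+1}+Cr^{\nu+1}\le-\tfrac12a'r^{n+1}
$$
with a constant $a'>0$, provided that $r$ is small. So $V(z(t))$ is unbounded as $t\to-\infty$, a contradiction. Thus there is a $\delta>0$ such that zero is the only function satisfying (E) and $|x|\le\delta$ on $\R^-$.

If the zero solution were unstable, solutions with $\|\phi^k\|_\infty\to0$ would first reach some level $|x|=\epsilon\le\delta$ at times $t_k\to\infty$. Lemma \ref{L1} would give a nonzero function of the excluded kind. The same happens if solutions bounded by $\delta$ satisfy $|x^k(t_k)|\ge\epsilon$ with $t_k\to\infty$. This proves stability and uniform attraction.
\end{proof}

We close this section with two examples. The first is the system
\begin{align}\label{ex}
 x(t)=\int_{-\infty}^tP(t-s)x(s)\,ds+f(x_t)
\end{align}
in $\R^m$, where $P\le w$ is a probability density on $\R^+$ with mean $\bar s$. Suppose that the Taylor expansion of $f$ begins with a term $f_n$ of degree $n$. Let $h(\xi)$ be the value of $f_n$ on the constant function $\xi$.

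\begin{Prop}\label{P5}
Assume $(F_n)$, and $(M_N)$ for some $N>n$. Suppose that $\dot z=h(z)$ has no nonzero bounded solution on $\R$. Then the zero solution of Eq.~{\rm(\ref{ex})} is uniformly asymptotically stable if that of $\dot z=h(z)$ is stable, and it is unstable otherwise.
\end{Prop}

\begin{proof}
We have $|\hat P(\lambda)|<1$ in $\C_+\setminus\{0\}$, and $1-\hat P(\lambda)\sim\bar s\lambda$ at $0$. So $(S_1)$ holds, with $G=0$, $H=\Phi=I$ and $I+\hat R(0)=\bar s^{-1}I$. By (\ref{formal}), $g=h/\bar s$.

Put $\nu=\min(N,n+1)$. Suppose that $z^k$ are nonzero $A$-solutions on $\R$ with $\epsilon_k=\sup|z^k|\to0$, and choose $t_k$ with $|z^k(t_k)|\ge\epsilon_k/2$. The curves $\epsilon_k^{-1}z^k(t_k+\epsilon_k^{1-n}t)$ satisfy (CE) up to an error $A\epsilon_k^{\nu-n}$. A subsequence converges to a nonzero bounded solution of (CE), which is excluded. So the zero solution of (CE) is $\nu$-isolated, and Theorem \ref{T2}~(ii) applies.
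\end{proof}

For $m=1$ and $n=3$ this gives the criterion of \cite[Proposition 9]{mmnm}, for real equations with $f\in C^4$, with exponential decay replaced by any moment of order greater than $3$.

The second example shows that the number $n-1$ in Theorem \ref{T3} cannot be lowered. By (\ref{formal}), the kernel enters the central equation only through derivatives of $\Delta$ at sums of at most $n$ critical roots. We exhibit two equations for which these derivatives agree as far as they exist, and whose stability properties differ.

\begin{Prop}\label{P6}
Let $n\ge3$ be odd, let $1<\gamma<n-1$, and take $w(s)=C\js^{-1-\gamma}$. There are a polynomial $f$ and two kernels $K^0$ and $K^1$ in dimension $m=3$, bounded by $w$ and satisfying $(S_1)$ with critical roots $0$ and $\pm i$, such that:
\begin{enumerate}
\item $\hat K^1(\lambda)-\hat K^0(\lambda)=O(|\lambda-ik|^\gamma)$ near $ik$, for all integers $k$ with $|k|\le n$;
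\item $K^0$ decays exponentially, and its central equation of order $n$ has a Liapunov function as in Theorem \ref{T3};
\item with the kernel $K^1$, Eq.~{\rm(E)} has nonzero periodic solutions that tend uniformly to $0$, so its zero solution is not asymptotically stable.
\end{enumerate}
\end{Prop}

\begin{proof}
Write $x=(x^1,x^2)\in\C\times\R$, and put
$$
 y=\int_0^\infty e^{(i-1)s}\phi^1(-s)\,ds,\qquad\zeta=\int_0^\infty e^{-s}\phi^2(-s)\,ds,
$$
$$
 f(\phi)=\big(y\,(i\zeta-\zeta^{n-1}-|y|^{n-1}),\ -\zeta^n+\zeta|y|^{n-1}\big).
$$
Let $K^0(s)=\operatorname{diag}(e^{(i-1)s},e^{-s})$. For this kernel we may take $z=(y,\zeta)$ and $R=0$, and (CE) is
$$
 \dot y=iy+y\,(i\zeta-\zeta^{n-1}-|y|^{n-1}),\qquad\dot\zeta=-\zeta^n+\zeta|y|^{n-1}.
$$
By Young's inequality, $V=|y|^2+\zeta^2$ has the properties required in Theorem \ref{T3}. This proves (ii).

Let $K^1(s)=\operatorname{diag}(e^{is}P(s),e^{-s})$, where
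$$
 \hat P(\lambda)=\frac{1+b(\lambda)}{1+\lambda},\qquad
 b(\lambda)=\frac1{10}\Big(\frac\lambda{1+\lambda}\Big)^{\gamma+i}\ \prod_{k=1}^{n+1}\Big(\frac{\lambda^2+k^2}{(\lambda+k)^2}\Big)^n .
$$
The function $\lambda^{a-1}(1+\lambda)^{-a}$ is the Laplace transform of Kummer's function ${}_1F_1(a;1;-s)$, which is $O(\js^{-\operatorname{Re}a})$ \cite[Chapter 13]{nist}. We use this with $a=\gamma+1+i$. The product over $k$ is the transform of a unit point mass plus an exponentially decaying kernel. Hence $P(s)=O(\js^{-1-\gamma})$.

In $\C_+$ the product has modulus at most $1$, and $e^{\pi/2}<5$. So $|b(\lambda)|\le|\lambda|/2$ there. Since $1-\hat P(\lambda)=(\lambda-b(\lambda))/(1+\lambda)$, the kernel $K^1$ satisfies $(S_1)$. The zeros of $b$ give (i).

We look for solutions with $x^2\equiv\zeta>0$ and $x^1(t)=(1+i\omega)\zeta e^{i(1+\omega)t}$, where $\omega>0$. For them $|y|=\zeta$, so the second component of (E) holds. The first component reduces to $i\omega-b(i\omega)=i\zeta-2\zeta^{n-1}$. Its imaginary part determines $\zeta=\omega+O(\omega^\gamma)$. Its real part then reads
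$$
 \tfrac1{10}e^{-\pi/2}\omega^\gamma\big(\cos(\log\omega+\pi\gamma/2)+O(\omega)\big)=2\zeta^{n-1}.
$$
Since $\gamma<n-1$, the intermediate value theorem gives a sequence of solutions $\omega\to0$. This proves (iii).
\end{proof}

\section{Appendix}

Center manifolds are also used to study bifurcations, and to describe bounded solutions when there are unstable roots. We show here what Theorem \ref{T1} gives in these two directions.

\subsection{Parameters and invariant sets}

Let $f=f(\phi,\mu)$ be of class $C^{n+1}$ in $\phi$ and a vector parameter $\mu$ jointly. Suppose that it vanishes, together with its first derivatives, at $(0,0)$. If the derivative in $\mu$ is not zero, we first replace each parameter by its cube.

Append to (E) the equation $y(t)=\int_0^\infty e^{-s}y(t-s)\,ds$, and substitute its right side for $\mu$. This expression is constant for $t\ge0$. With the weight $w(s)+e^{-s}$, the enlarged system satisfies our hypotheses. Taking the factor $1+1/\lambda$ for the new components in Lemma \ref{L2}, we obtain the central coordinate $(z,\mu)$. Theorem \ref{T1} gives a polynomial $g(z,\mu)$ and a constant $A$ such that
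\begin{align}\label{par}
 |\dot z-g(z,\mu)|\le A(|z|+|\mu|)^\nu
\end{align}
for all small solutions on $\R$, and for the solutions of Theorem \ref{T1}~(iii).

Conversely, invariant sets of the polynomial equation can be lifted by Wa\.zewski's method (see \cite{con}). Fix $\mu$. Call a nonempty compact set $B\subset\R^d$ a \emph{block} with closed \emph{exit set} $B^-\subset B$ if two conditions hold. Every curve satisfying (\ref{par}) that starts in $B^-$ is outside $B$ at arbitrarily small positive times. Every such curve that starts in $B\setminus B^-$ stays in $B$ for a positive time.

\begin{Thm}\label{T4}
There is an $\epsilon>0$ with the following property. Let $|\mu|\le\epsilon$, and let $B\subset\{|z|\le\epsilon\}$ be a block whose exit set is not a strong deformation retract of $B$. Then Eq.~{\rm(E)} with parameter $\mu$ has a bounded solution on $\R$ such that $z(t)\in B$ for all $t$.
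\end{Thm}

\begin{proof}
For $\alpha\in B$ let $z(t;\alpha)$ be the central coordinate of the solution that Theorem \ref{T1}~(iii) assigns to $(\alpha,\mu)$. It is continuous in $(t,\alpha)$. If $\epsilon$ is small, the first inequality in (\ref{main}) keeps this solution below $\delta$ as long as $|z|\le2\epsilon$. So (\ref{par}) holds during that time.

Suppose that all these curves leave $B$, and let $\tau(\alpha)$ be the supremum of the times $t$ with $z([0,t];\alpha)\subset B$. By the definition of a block, $\tau(\alpha)$ is the first time at which the curve lies in $B^-$. The function $\tau$ is upper semicontinuous because $B$ is closed, and lower semicontinuous because $B^-$ is closed. Hence $(\theta,\alpha)\mapsto z(\theta\tau(\alpha);\alpha)$, $0\le\theta\le1$, is a strong deformation retraction of $B$ onto $B^-$. This contradicts the assumption. So one of the curves stays in $B$ for all $t\ge0$, and Lemma \ref{L1} gives the required solution on $\R$.
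\end{proof}

\subsection{Unstable roots and two-sided kernels}

Now let $K$ and $w>0$ be defined on $\R$. Let $X$ consist of the functions on $\R$ with finite norm $\int_\R w(s)|\phi(-s)|\,ds$, and let $x_t(\theta)=x(t+\theta)$ for $\theta\in\R$. We consider
\begin{align}\label{two}
 x(t)=\int_{-\infty}^\infty K(t-s)x(s)\,ds+f(x_t),\qquad t\in\R .
\end{align}
Equations of this type with exponentially localized kernels are the subject of \cite{fs,cs}. Extending a Volterra kernel by zero, we also include Eq.~(E) with characteristic roots in the open right half plane.

\begin{Thm}\label{T5}
Assume $(F_n)$, and $(M_N)$ on $\R$ with $N=(2\ell-1)\nu$ and $n<\nu\le n+1$. Assume $(S_\ell)$ for imaginary $\lambda$ only. Then there are polynomials $g$ and $W$ of degree at most $n$, and a $\delta>0$, such that every solution of {\rm(\ref{two})} with $|x|\le\delta$ satisfies {\rm(\ref{main})} on $\R$ with $r(t)=|z(t)|$.
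\end{Thm}

\begin{proof}
We go through the proof of Theorem \ref{T1}~(i) and list the changes.

In Lemma \ref{L2} we work on the imaginary axis. For $s<0$, the integral $\int_s^\infty$ in (\ref{gamma}) is replaced by $-\int_{-\infty}^s$. The factors $M_k$ have the same form as before, so parts (ii) and (iii) of the lemma remain true, and $z$ is still defined by (\ref{zup}). The whole line version of the weighted Wiener theorem \cite[Chapter 4, Section 4]{gls} gives a kernel $R$ on $\R$ with $N-\ell$ moments. So (\ref{sys}) holds with two-sided convolutions.

In Lemma \ref{L3} we assume $|x|\le a$ on $[t-2T,t+2T]$, integrate over $|s|\le T$, and let $x'$ be the restriction of $x$ to $(t-T,t+T)$. The function $p'$ no longer vanishes outside this interval. It is bounded there by $Ca$, and so it contributes at most $CaT^{\ell-N}$, which is admissible.

In Proposition \ref{P1} we drop the condition $t\ge2c/\kappa$ and use the interval $|\tau-t|\le c/\kappa$. Step 1 applies on both sides of $t$, because (\ref{norm}) holds for both signs of time. Step 2 is unchanged.

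In Propositions \ref{P2} and \ref{P3}, and in (\ref{formal}), we let $s$ range over $\R$ and read $\int_0^s$ as an oriented integral. We take $r(t)=|z(t)|+\eta$ with any $\eta\in(0,1]$. The estimates are the same, and their constants do not depend on $\eta$. Letting $\eta\to0$ completes the proof.
\end{proof}

\end{document}
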